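# Critical parametrization of Blaschke fractions and the topology of attracting slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Blaschke fractions
$$B(z)=z^d\prod_{j=1}^{d-1}\frac{1-\overline{p_j}z}{z-p_j},\qquad |p_j|<1,$$
that restrict to homeomorphisms of the circle. We prove that they are parametrized homeomorphically by their critical points in every degree. This solves a problem raised by Zakeri, who treated $d=3$. We then consider polynomials of degree $d$ with an attracting fixed point of given multiplier, stratified according to which critical points lie on the boundary of the maximal linearization domain. We show that this stratification is homeomorphic to the one defined by $\min_j|c_j|$. This is the attracting version of a conjecture of Buff, Chéritat and Roesch on Siegel disks.

## 1. Introduction

In [Z1], Zakeri modelled cubic Siegel polynomials on Blaschke fractions of degree five. For polynomials of degree $d=n+1$, the corresponding models are, up to a unimodular factor, the maps
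$$B(z)=z^d\prod_{j=1}^{n}\frac{1-\overline{p_j}z}{z-p_j},\qquad p_j\in\mathbb D,\tag{1.1}$$
that restrict to homeomorphisms of the unit circle $\mathbb T$. Besides $0$ and $\infty$, such a map has $n$ pairs of *free* critical points $y_j,\,1/\overline{y_j}$, where $|y_j|\ge1$. The dynamical features of the model are expressed in terms of these points, so one would like to use them as parameters.

### Parametrization by critical points

Zakeri proved that this is possible for $d=3$ [Z1, Theorem 7.1]. He asked for a proof that would extend to higher degrees. Our first result answers this.

**Theorem A.** *Let $d\ge2$ and $y_1,\dots,y_n\in\widehat{\mathbb C}\setminus\mathbb D$. There is exactly one map of the form (1.1) that restricts to a homeomorphism of $\mathbb T$ and has free critical points $y_j,\,1/\overline{y_j}$. It depends continuously on $(y_1,\dots,y_n)$.*

(See Theorem 3.1. A value $y_j=\infty$ corresponds to a drop in degree.)

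For ordinary Blaschke products, the analogous theorem is due to Heins [He] and rests on the hyperbolic metric; see also [KR, Z2]. That approach is not available here, since $B$ has poles in $\mathbb D$. We use a Dirichlet integral instead, together with a monotone nonlinear boundary condition.

### The topology of attracting slices

For $0<|\lambda|\le 1$, the monic polynomials $P$ of degree $d$ with $P(0)=0$, $P'(0)=\lambda$ and marked critical points form the manifold
$$\Lambda_\lambda=\{c\in\mathbb C^n:\ c_1\cdots c_n=(-1)^n\lambda/d\}.$$
Suppose that $\lambda$ is attracting, or is neutral of bounded type. Then $P$ has a maximal linearization domain $U$, and $\partial U$ contains a critical point. Let $r$ be the conformal radius of $U$ at $0$, and put $T=-dd^c\log r$.

For bounded type multipliers, Buff, Chéritat and Roesch conjecture that the support of $T$ is homeomorphic to the support of the current defined in the same way by $\min_j|c_j|$ [BCR, Conjecture 31]. They also predict that the locus with exactly two critical points on $\partial U$ is foliated by complex submanifolds, indexed by the angle between these points. Their motivation is Blaschke surgery, together with Zakeri's comments on the space of models. Theorem A shows that this space of models has the expected shape.

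We prove both predictions for all attracting multipliers. Let $\kappa$ be the Koenigs coordinate. For $c_i,c_j\in\partial U$, we call $\arg(\kappa(c_i)/\kappa(c_j))$ a *critical angle*.

**Theorem B.** *Let $d\ge3$ and $0<|\lambda|<1$. There is a homeomorphism $c\mapsto\widetilde c$ of $\Lambda_\lambda$ such that, for every $j$,*
$$c_j\in\partial U\iff|\widetilde c_j|=\min_k|\widetilde c_k|.$$
*Consider also the set of polynomials with $c_j\in\partial U$ exactly for $j\in I$, taken up to linear conjugacy and with the other critical points allowed to be $\infty$. This set is homeomorphic to $\mathbb T^{|I|-1}\times\mathbb D^{\,n-|I|}$. The first factor records the critical angles, and the fibers over it are complex submanifolds.*

(See Theorem 4.1 and Corollary 4.7.)

**Corollary C.** *For $0<|\lambda|<1$ and $1\le k\le d-2$, the support of $T^k$ is the set of polynomials with at least $k+1$ critical points on $\partial U$. It is homeomorphic to the support of $(-dd^c\log\min_j|c_j|)^k$ in $\Lambda_\lambda$.*

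(See Theorem 5.2.)

To our knowledge, the attracting case was known only for $d=3$, by the work of Petersen and Tan [PT] and Chéritat [Ch]. For bounded type multipliers, the cubic case follows from [Z1, Ch]. In higher degree, the locus with all critical points on $\partial U$ is a torus, as explained in [BCR] using work of Zhang. We do **not** prove the conjecture of [BCR] for Siegel multipliers; see Remark 4.8.

## 2. Background on linearization domains

We write $\mathbb E=\widehat{\mathbb C}\setminus\overline{\mathbb D}$ and $D_r=\{|z|<r\}$. It is convenient to allow $\lambda=0$, and to allow critical points at infinity. For $\lambda\in\mathbb D$ and $a\in\mathbb C^n\setminus\{0\}$, set
$$Q(z)=Q_a(z)=\int_0^z\prod_{j=1}^n(1-a_jw)\,dw,\qquad P=\lambda Q,\qquad c_j=1/a_j .$$
Since $Q_{ta}(z)=Q_a(tz)/t$, scaling $a$ amounts to a linear conjugacy. The slice $\Lambda_\lambda$ is the hypersurface $a_1\cdots a_n=(-1)^nd/\lambda$.

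### 2.1. Basic properties

Put $z_k=P^{\circ k}(z)$. On the open set of $(\lambda,a,z)$ for which $z_k\to0$, the product
$$\kappa(z)=z\prod_{k\ge0}\frac{Q(z_k)}{z_k}$$
converges locally uniformly, where $Q(z)/z$ is given the value $1$ at $0$. So $\kappa$ is holomorphic in $(\lambda,a,z)$. It is the Koenigs coordinate when $\lambda\ne0$, and it equals $Q$ when $\lambda=0$. We have $\kappa(0)=0$, $\kappa'(0)=1$ and
$$\kappa\circ P=\lambda\kappa,\qquad \kappa'=(\kappa'\circ P)\,Q'.\tag{2.1}$$
Let $\psi$ be the local inverse of $\kappa$ at $0$, and let $r=r(\lambda,a)$ be its radius of convergence. Put $U=\psi(D_r)$.

**Lemma 2.1.** *The following hold for all $\lambda\in\mathbb D$ and $a\ne0$.*

1. *We have $0<r<\infty$. The map $\psi$ extends to a homeomorphism of $\overline{D_r}$ onto $\overline U$, which is a compact subset of the basin of $0$. Moreover $\kappa\circ\psi=\mathrm{id}$ and $P(\overline U)\subset U$.*
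2. *No $c_j$ lies in $U$, and the set $I(\lambda,a)=\{j:c_j\in\partial U\}$ is non-empty. The zeros of $\kappa'$ in $\overline U$ are the $c_j$ with $j\in I(\lambda,a)$, counted with multiplicity.*
3. *The number $r$ depends continuously on $(\lambda,a)$. So does the map $w\mapsto\psi(rw)$, uniformly on $\overline{\mathbb D}$. Also $r(\lambda,ta)=r(\lambda,a)/|t|$.*

*Proof.* For $\lambda\ne0$, Item (1) and the first sentence of Item (2) are classical [Mi, Lemma 8.5]; see also [Ch]. For $\lambda=0$ they hold because $\psi$ is a branch of the inverse of a polynomial of degree at least two. The statement on the zeros of $\kappa'$ follows from (2.1), since $\kappa'\circ P\neq0$ on $\overline U$.

For Item (3), let $(\lambda_m,a_m)\to(\lambda,a)$. Since $\kappa$ is univalent on $U$, we have $\liminf r_m\ge r$. Suppose that $r_m\ge r'>r$ along a subsequence. The normalized univalent maps $\psi_m$ then have a limit on $D_{r'}$ that extends $\psi$, which is impossible. Hence $r_m\to r$, and $\psi_m\to\psi$ locally uniformly in $D_r$.

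Next, $Q_m\circ\psi_m(w)=\lambda_m^{-1}\psi_m(\lambda_mw)$, where the right side means $w$ if $\lambda_m=0$. The right side converges uniformly on a disk larger than $D_r$. Fix $\varepsilon>0$ and take $m$ large. The $\psi_m$-image of a radial segment from $|w|=(1-\varepsilon)r_m$ to $|w|=r_m$ is a path that starts near $\overline U$, and $Q_m$ maps it to a set of diameter $O(\varepsilon)$. Since $Q_m\to Q$ and $Q$ is non-constant, the diameters of these paths tend to zero with $\varepsilon$, uniformly for large $m$. This gives uniform convergence up to the boundary. The scaling rule is immediate. ∎

Two consequences will be used often. Near a given parameter, $I(\lambda,a)$ can only decrease. Also, the set
$$\Sigma_\lambda=\{a:\ r(\lambda,a)=1\}$$
is invariant under multiplication by $\mathbb T$, and is homeomorphic to the sphere $S^{2n-1}$.

### 2.2. The cubic case, and the plan of the proof

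For $d=3$, the parameter space modulo scaling is a sphere. Using the model of [PT], Chéritat [Ch] shows that the locus with both critical points on $\partial U$ is a Jordan curve. He parametrizes it by the critical angle, which he varies by quasiconformal deformation. The same invariant, combined with a covering argument, is used in [BBM] to uniformize tongues of circle maps. We have taken the term "critical angle" from there.

In higher degree a single stratum contains many quasiconformal conjugacy classes, because the critical points off $\partial U$ can behave arbitrarily. We therefore proceed in two steps. We first use Theorem A to describe the degenerate slice $\lambda=0$ exactly. We then carry this description to the other slices by a flow, as in Ehresmann's fibration theorem. The flow comes from an infinitesimal version of the deformations just mentioned.

## 3. Critical parametrization of Blaschke fractions

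For a monic polynomial $A(z)=\prod_{j=1}^n(z-p_j)$, write $A^*(z)=\prod_j(1-\overline{p_j}z)$. If all $p_j\in\mathbb D$, the map (1.1) is $B_A=z^dA^*/A$. On $\mathbb T$ we have $B_A(e^{i\theta})=e^{i\ell(\theta)}$, where
$$\ell(\theta)=\theta-2\arg\frac{A(z)}{z^n},\qquad z=e^{i\theta}.$$
Here we use the branch of the argument on $\overline{\mathbb E}$ that vanishes at $\infty$. The derivative of $\ell$ is
$$\omega_A=d+n-2\operatorname{Re}\frac{zA'}{A}=d-\sum_{j=1}^n\frac{1-|p_j|^2}{|z-p_j|^2},\tag{3.1}$$
and it has mean value $1$. So $B_A$ restricts to a homeomorphism of $\mathbb T$ exactly when $A$ belongs to
$$\mathcal B=\{A:\ \text{all } p_j\in\mathbb D,\ \ \omega_A\ge0\text{ on }\mathbb T\}.$$
By (3.1), $A\in\mathcal B$ forces $(1+|p_j|)/(1-|p_j|)\le d$. Hence $\mathcal B$ is compact.

Let $\mathcal Y$ be the set of monic polynomials of degree $n$ with all zeros in $\overline{\mathbb D}$. For $A\in\mathcal B$, the function $\omega_A|A|^2$ is a non-negative, non-zero trigonometric polynomial of degree at most $n$. By the Fejér–Riesz theorem, there are unique $C>0$ and $Y\in\mathcal Y$ with
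$$\omega_A|A|^2=C|Y|^2\quad\text{on }\mathbb T.\tag{3.2}$$
Since $\omega_A=zB_A'/B_A$ on $\mathbb T$, this gives
$$B_A'=C\,z^n\,YY^*/A^2 .$$
Thus the zeros of $Y$ are the points $1/\overline{y_j}$. A zero of $Y$ of order $m$ on $\mathbb T$ is a point where $B_A$ has local degree $2m+1$.

### 3.1. Critical points as coordinates

**Theorem 3.1.** *The map $A\mapsto Y$ is a homeomorphism of $\mathcal B$ onto $\mathcal Y$. Near each point of $\mathcal Y$, the pair $(A,C)$ is the restriction of a smooth function of $Y$.*

The proof rests on the following uniqueness statement.

**Lemma 3.2.** *The map $A\mapsto Y$ is injective on $\mathcal B$.*

*Proof.* Suppose that $(A_1,C_1)$ and $(A_2,C_2)$ satisfy (3.2) with the same $Y$, and write $\omega_k=\omega_{A_k}$. The function
$$u=\log\frac{C_1|A_2|^2}{C_2|A_1|^2}$$
is harmonic in a neighborhood of $\overline{\mathbb E}$, including at $\infty$. By (3.2), $\omega_1=e^u\omega_2$ on $\mathbb T$. By (3.1), the radial derivative of $u$ on $\mathbb T$ is
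$$\partial_\rho u=2\operatorname{Re}\frac{zA_2'}{A_2}-2\operatorname{Re}\frac{zA_1'}{A_1}=\omega_1-\omega_2=(e^u-1)\,\omega_2 .$$
Green's formula on $\mathbb E$ now gives
$$\int_{\mathbb E}|\nabla u|^2=-\int_{\mathbb T}u\,\partial_\rho u\,d\theta=-\int_{\mathbb T}u\,(e^u-1)\,\omega_2\,d\theta\le0 .$$
So $u$ is constant. As $A_1$ and $A_2$ are monic, they are equal. ∎

*Proof of Theorem 3.1.* The map is continuous, because the solution $(C,Y)$ of (3.2) is unique and ranges over a compact set. By Lemma 3.2, the map is a homeomorphism onto its image, which is compact.

For surjectivity we use invariance of domain, as in [Z2]. Let $\mathcal Y^\circ\subset\mathcal Y$ consist of the polynomials with no zero on $\mathbb T$. Its preimage is $\{A:\omega_A>0\}$. This is an open set of monic polynomials, and it contains $z^n$. So the image of $\mathcal B$ meets the connected set $\mathcal Y^\circ$ in a non-empty subset that is both open and closed. Hence the image contains $\mathcal Y^\circ$, and therefore also its closure $\mathcal Y$.

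Finally, (3.2) is a system of $2n+1$ real polynomial equations in the $2n+1$ real unknowns $(A,C)$. Let $(\dot A,\dot C)$ solve the linearized system with $Y$ fixed, and put $u=\dot C/C-2\operatorname{Re}(\dot A/A)$. Then $\partial_\rho u=\dot\omega=\omega_Au$ on $\mathbb T$, and Green's formula again shows that $u$ is constant. Since $\dot A/A$ vanishes at $\infty$, we get $\dot A=0$. It follows that $\dot C=0$. The implicit function theorem gives the last assertion. ∎

This proves Theorem A. We write $B_y$ for the map with free critical points $y=(y_1,\dots,y_n)$.

**Remark 3.3.** The same proof works when the exponent $d$ in (1.1) is replaced by any integer $D>n$. The maps are then coverings of $\mathbb T$ of degree $D-n$.

**Remark 3.4.** For irrational $\vartheta$, exactly one of the maps $e^{it}B_y$ has rotation number $\vartheta$. So the critically marked models with rotation number $\vartheta$ are parametrized by $y\in(\widehat{\mathbb C}\setminus\mathbb D)^n$. Those used in Siegel surgery form the subset $\min_j|y_j|=1$.

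### 3.2. Critical values on the circle as coordinates

Critical angles will correspond to the critical *values* of $B_y$ on $\mathbb T$. We show that these can replace the critical points on $\mathbb T$ as coordinates. For real polynomials, a classical result of this kind is due to Davis [Da].

**Proposition 3.5.** *Let $I\subset\{1,\dots,n\}$ be non-empty, with complement $J$. The map*
$$y\longmapsto\big((B_y(y_i))_{i\in I},\ (y_j)_{j\in J}\big)$$
*is a homeomorphism of $\mathbb T^I\times\mathbb E^J$ onto itself.*

*Proof.* The map is continuous and proper. So it suffices to fix $(y_j)_{j\in J}$ and show that $\Theta:(y_i)\mapsto(B_y(y_i))$ is a bijection of $\mathbb T^I$.

Partition $\mathbb T^I$ according to which coordinates coincide, and to the cyclic order of the distinct ones. Each piece $S$ is a connected manifold. Since $B_y$ is an orientation-preserving homeomorphism of $\mathbb T$, we have $\Theta^{-1}(S)=S$. Hence $\Theta:S\to S$ is proper. It is homotopic to the identity in $S$, by linear interpolation between $\theta$ and $\ell(\theta)$. If it is a local diffeomorphism, it is therefore a covering with one sheet. It remains to show that its derivative is injective.

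Let $\zeta_l=e^{i\theta_l}$ be the distinct points among the $y_i$, with multiplicities $m_l$. Move them with angular velocities $\tau_l$, and put
$$f=\dot\ell=-2\operatorname{Im}(\dot A/A)\quad\text{on }\mathbb T.$$
This real-analytic function has mean zero. Since $\omega_A(\zeta_l)=0$, the critical value $B_y(\zeta_l)$ moves with angular velocity $f(\theta_l)$. Assume that $f(\theta_l)=0$ for all $l$. We must show that every $\tau_l$ vanishes.

Consider
$$G(z)=\frac{\dot C}{C}-2\frac{\dot A(z)}{A(z)}-i\sum_lm_l\tau_l\,\frac{z+\zeta_l}{z-\zeta_l}.$$
It is holomorphic on $\overline{\mathbb E}$, except for simple poles at those $\zeta_l$ with $\tau_l\ne0$. On the circle, $-i\frac{z+\zeta_l}{z-\zeta_l}=-\cot\frac{\theta-\theta_l}{2}$, which is the derivative of $\log|z-\zeta_l|^2$ with respect to $\theta_l$. Logarithmic differentiation of (3.2) therefore gives
$$\operatorname{Im}G=f,\qquad\operatorname{Re}G=f'/\omega_A\qquad\text{on }\mathbb T\setminus\{\zeta_l\}.\tag{3.3}$$
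Call $\zeta_l$ a *positive pole* if $\tau_l<0$, and let $k$ be the number of positive poles. By (3.3), $f>0$ on both sides of a positive pole.

Suppose that $f$ takes a positive value, and let $\varepsilon>0$ be a small regular value of $f$. Let $N$ be the number of solutions of $f=\varepsilon$. Traverse $\mathbb T$ counterclockwise, passing around each pole along a very small arc in $\mathbb E$. We compute the winding number of $G$ about $i\varepsilon$ by counting crossings of the line $\operatorname{Im}w=\varepsilon$.

- At each of the $N$ solutions of $f=\varepsilon$, the numbers $\operatorname{Re}G$ and $f'$ have the same sign. So the crossing is counterclockwise.
- Each small arc is mapped to a large, almost semicircular arc, run clockwise, whose endpoints lie below the line. It goes through the upper half-plane for a positive pole, and through the lower half-plane otherwise. So it contributes two clockwise crossings in the first case, and no net crossing in the second.

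The winding number is thus $N/2-k$. By the argument principle, it equals minus the number of solutions of $G=i\varepsilon$ outside the contour. Hence $N\le2k$.

For small $\varepsilon$, the positive poles already account for $2k$ solutions of $f=\varepsilon$. Any other boundary point of $\{f>0\}$ would give one more. So every boundary point of $\{f>0\}$ is a positive pole, and thus $f\ge0$ on all of $\mathbb T$. This contradicts the fact that $f$ has mean zero.

Therefore $f\le0$, and so $f\equiv0$. By (3.3), $G$ vanishes on $\mathbb T$. It has no poles, and all $\tau_l$ are zero. ∎

## 4. Uniformization of attracting slices

From now on $n\ge2$. The main result of this section is the following.

**Theorem 4.1.** *For every $\lambda\in\mathbb D$, there is a homeomorphism $H$ of $\mathbb C^n\setminus\{0\}$ with these properties.*

1. *$H_j(a)=a_je^{\gamma_j(a)}$, where each $\gamma_j$ is continuous and invariant under scaling by $\mathbb C^*$.*
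2. *$\max_j|H_j|=1/r$, and $|H_j|=1/r$ if and only if $c_j\in\partial U$. For $c_i,c_j\in\partial U$, we have $H_i=H_j$ if and only if $c_i=c_j$.*
3. *Let $I\ne\emptyset$ have complement $J$, and put $S_I=\{a\in\Sigma_\lambda:I(\lambda,a)=I\}$. Then*
$$a\longmapsto\big((\kappa(c_i))_{i\in I},\ (H_j(a))_{j\in J}\big)$$
*is a homeomorphism of $S_I$ onto $\mathbb T^I\times\mathbb D^J$. The fibers of its first component are complex submanifolds of dimension $|J|$.*

We prove it through a sequence of lemmas.

### 4.1. The slice of multiplier zero

Let $\lambda=0$ and $a\in\Sigma_0$. Then $Q$ maps $\overline U$ homeomorphically onto $\overline{\mathbb D}$. Let $\varphi:\mathbb E\to\widehat{\mathbb C}\setminus\overline U$ be a conformal map fixing $\infty$, extended to the boundary.

The function $Q\circ\varphi$ has modulus one on $\mathbb T$. Its only pole in $\mathbb E$ is at $\infty$, of order $\deg Q$, and it has $\deg Q-1$ zeros in $\mathbb E$. Let $A$ have as zeros the reflections of these points, together with $0$ repeated $d-\deg Q$ times. Then $(Q\circ\varphi)/B_A$ has no zeros or poles in $\mathbb E$, so it is a unimodular constant.

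For $\tau\in\mathbb T$, the map $B_A(\tau z)/\tau$ is again of the form (1.1). Hence there is a unique choice of $\varphi$ for which
$$Q\circ\varphi=B_A .$$
We make this choice. Since $Q\circ\varphi$ is injective on $\mathbb T$, we have $A\in\mathcal B$.

The free critical points of $B_A$ are $y_j=\varphi^{-1}(c_j)$, with the correct multiplicities. This is clear for $c_j\notin\partial U$. Now suppose that $Q$ has local degree $m+1$ at $c\in\partial U$. The preimage of $\mathbb T$ cuts a neighborhood of $c$ into $2m+2$ sectors, and exactly one of them lies in $U$. So $B_A$ has local degree $2m+1$ at $\varphi^{-1}(c)$, as required.

**Lemma 4.2.** *The map $h(a)=(1/y_1,\dots,1/y_n)$ is a $\mathbb T$-equivariant homeomorphism of $\Sigma_0$ onto $\{w\in\mathbb C^n:\max_j|w_j|=1\}$. Each $h_j/a_j$ extends to a continuous function on $\Sigma_0$ without zeros. Moreover, $c_j\in\partial U$ if and only if $|h_j|=1$, and in that case $\kappa(c_j)=B_y(y_j)$.*

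*Proof.* Equivariance and the last sentence follow from the construction. By Lemma 2.1(3), $\partial U$ varies continuously as a parametrized Jordan curve. By Radó's theorem [Po, Theorem 2.11], the exterior conformal map then varies continuously, uniformly on $\overline{\mathbb E}$. The normalizing rotation also varies continuously, because it is determined by the mean of $\arg(Q\circ\varphi(e^{i\theta}))-\theta$. So $h$ is continuous, and so is $h_j/a_j=\varphi(y_j)/y_j$, which has no zeros. Since $\Sigma_0$ is compact, it remains to prove that $h$ is bijective.

Suppose that $h(a)=h(\widetilde a)$. By Theorem 3.1, $Q\circ\varphi=\widetilde Q\circ\widetilde\varphi$. Define a map of the sphere to be $\widetilde\varphi\circ\varphi^{-1}$ outside $U$, and $\widetilde\psi\circ Q$ on $\overline U$. The two definitions agree on $\partial U$, because $\widetilde Q$ is injective on $\partial\widetilde U$. The resulting homeomorphism is conformal off finitely many analytic arcs and points, so it is a Möbius map. It fixes $0$ and $\infty$ and has derivative $1$ at $0$, so it is the identity. It sends $c_j$ to $\widetilde c_j$, and hence $a=\widetilde a$.

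Now let $y$ satisfy $\min_j|y_j|=1$. The real-analytic homeomorphism $B_y|_{\mathbb T}$ is quasisymmetric. Extend it to a quasiconformal homeomorphism of $\overline{\mathbb D}$ fixing $0$. Let $F$ be equal to this extension on $\overline{\mathbb D}$, and to $B_y$ on $\mathbb E$.

The map $F$ is quasiregular, and $F^{-1}(\infty)=\{\infty\}$. By the measurable Riemann mapping theorem [Ah], there is a quasiconformal map $w$, fixing $0$ and $\infty$ and conformal on $\mathbb E$, such that $Q=F\circ w^{-1}$ is a polynomial. We scale $w$ so that $Q'(0)=1$.

Counting sectors as above, the critical points of $Q$ are the finite points $w(y_j)$, with multiplicity. So $Q=Q_a$, where $a_j=1/w(y_j)$. Moreover, $Q$ maps $w(\mathbb D)$ conformally onto $\mathbb D$, and has a critical point on $w(\mathbb T)$. Thus $r=1$, $U=w(\mathbb D)$ and $\varphi=w|_{\mathbb E}$. Hence $h(a)=(1/y_j)_j$. ∎

### 4.2. Moving the critical points on the boundary

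Fix $(\lambda,a)$, and put $I=I(\lambda,a)$, with complement $J$. Write
$$Q'(z)=q(z)\prod_{j\in J}(1-a_jz),\qquad q(z)=\prod_{i\in I}(1-a_iz).$$
To allow a multiple critical point on $\partial U$ to split at first order, we use the coefficients of $q$ and the numbers $a_j$, $j\in J$, as coordinates. A dot denotes the derivative along a tangent vector.

**Lemma 4.3.** *Let $g$ be holomorphic near the points $c_i$, $i\in I$. There is a tangent vector $(\dot q,(\dot a_j)_{j\in J})$, with $\lambda$ fixed and with $\dot a_j=0$ whenever $a_j=0$, such that $(\dot\kappa-g)/\kappa'$ is holomorphic near each of these points.*

*If $g$ is locally constant, this vector comes from a variation of $a$ in which the coincidences among the $c_i$, $i\in I$, persist.*

*Proof.* Assume first that $\lambda\ne0$. Choose $r'$ with $|\lambda|r<r'<r$, and let $U'=\psi(D_{r'})$. Let $N$ be a union of small disjoint closed disks around the distinct points $c_i$, $i\in I$. We require that $N$ contain no other critical point, that $N\cap \overline{U'}=\emptyset$, and that $P(N)\subset U'$. Since $P(U')\subset U'$, no orbit visits $N$ twice.

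Let $\chi$ be a smooth function supported in $N$ and equal to $1$ near the $c_i$. Put
$$E=\frac{\chi g}{\kappa'\circ P},\qquad\nu=\frac{\overline\partial E}{Q'},\qquad\mu=\sum_{k\ge0}(P^{\circ k})^*\nu ,$$
where $P^*\nu=(\nu\circ P)\,\overline{P'}/P'$. The terms of the sum have disjoint supports, contained in the basin of $0$. So $\mu$ is bounded and compactly supported, and $\mu=\nu+P^*\mu$. It vanishes on $U'$ and near each $c_i$, $i\in I$.

Let $\xi$ be the Cauchy transform of $\mu$, corrected by an affine function so that $\xi(z)=O(z^2)$ at $0$. Then $\overline\partial\xi=\mu$, and $\xi=O(|z|)$ at $\infty$. Also $\xi$ has modulus of continuity $O(t\log(1/t))$; see [Ah]. Define
$$\dot Q=E+\lambda^{-1}\xi\circ P-Q'\xi .$$
We have $\overline\partial\dot Q=Q'(\nu+P^*\mu-\mu)=0$. So $\dot Q$ is a polynomial of degree at most $\deg Q$, and $\dot Q=O(z^2)$ at $0$.

Let $c\notin\partial U$ be a critical point of multiplicity $m$. The modulus of continuity of $\xi$ gives $\dot Q(z)-\dot Q(c)=O(|z-c|^m)$. Thus $\dot Q'/Q'$ has at most a simple pole at $c$. This rational function also vanishes at $0$ and is finite at $\infty$. By partial fractions,
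$$\frac{\dot Q'}{Q'}=\frac{\dot q}{q}-\sum_{j\in J,\ a_j\ne0}\frac{\dot a_jz}{1-a_jz}$$
for suitable numbers $\dot a_j$ and a polynomial $\dot q$ with $\deg\dot q\le|I|$ and $\dot q(0)=0$. So $\dot Q$ is given by a tangent vector of the required kind.

Differentiating $\kappa\circ P=\lambda\kappa$ gives $\dot\kappa-\lambda^{-1}\dot\kappa\circ P=(\kappa'\circ P)\dot Q$. By (2.1), the function $\eta=\dot\kappa+\kappa'\xi$ therefore satisfies
$$\eta-\lambda^{-1}\eta\circ P=(\kappa'\circ P)\,E=\chi g .$$
On $U'$, the function $\eta$ is holomorphic, is $O(z^2)$, and satisfies $\eta\circ P=\lambda\eta$. Comparing leading coefficients shows that $\eta=0$ there. Hence $\eta=g$ near each $c_i$. In other words $\dot\kappa=g-\kappa'\xi$, with $\xi$ holomorphic near $c_i$.

For $\lambda=0$, take $\mu=\nu$ and $\dot Q=\chi g-Q'\xi$. The same conclusions hold, since $\kappa=Q$.

Finally, if $g$ is locally constant, then $\dot\kappa'/\kappa'=-\xi'-\xi\kappa''/\kappa'$ has at most simple poles at the $c_i$. Since $\kappa'/q$ is holomorphic and non-zero there, the same is true of $\dot q/q$. This gives the last assertion. ∎

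### 4.3. Transport between slices

**Lemma 4.4.** *Let $t\mapsto(\lambda_t,a_t)$ be a smooth path. Suppose that, for $t$ near $0$, there are holomorphic functions $\xi_t$ on a fixed neighborhood of $\overline{U_0}$, depending smoothly on $t$, such that*
$$\dot\kappa+\kappa'\xi=0,\qquad\dot c_i=\xi(c_i)\quad\text{for }i\in I(\lambda_0,a_0).\tag{4.1}$$
*Then $r$, the set $I$, and the values $\kappa(c_i)$, $i\in I$, are constant for $t$ near $0$.*

*Proof.* For small $t$, the flow $\Phi_t$ of $\xi_t$ is univalent on a neighborhood of $\overline{U_0}$. It fixes $0$, since $\kappa_t(0)=0$ for all $t$. By (4.1), $\kappa_t\circ\Phi_t=\kappa_0$ and $\Phi_t(c_i(0))=c_i(t)$.

So $\Phi_t\circ\psi_0$ is the inverse branch of $\kappa_t$ on $\overline{D_{r_0}}$. It sends a boundary point to a critical point of $\kappa_t$, so it cannot be continued to a larger disk. Therefore $r_t=r_0$ and $U_t=\Phi_t(U_0)$. The critical points that were outside $\overline{U_0}$ stay outside $\overline{U_t}$ for small $t$. ∎

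Let $v$ be a smooth vector field on an open subset of $\mathbb D\times(\mathbb C^n\setminus\{0\})$. We call $v$ *admissible* if, near each parameter, (4.1) holds along $v$ for a smooth family of holomorphic functions $\xi$ on a neighborhood of $\overline U$. This condition is preserved by smooth linear combinations, and by the action of $\mathbb T$ on $a$.

**Lemma 4.5.** *Near each parameter, there is an admissible holomorphic vector field with $\dot\lambda=1$ for which all the functions $\dot a_j/a_j$ are holomorphic.*

*Proof.* We first work in the coordinates $(\lambda,q,(a_j)_{j\in J})$ attached to the given parameter. Let $Z$ be the set of indices with $a_j=0$ at this parameter. Choose a Jordan neighborhood $V$ of $\overline U$ on which $\kappa'/q$ is holomorphic and has no zeros, for all nearby parameters. By Lemma 2.1(3), $V$ also contains $\overline U$ for all nearby parameters.

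For a tangent vector $v$, divide $\dot\kappa$ by $q$ on $V$. The remainder $R(v)$ is a polynomial of degree less than $|I|$. It is linear in $v$ and holomorphic in the parameter.

Consider the vectors with $\dot\lambda=0$ and $\dot a_j=0$ for $j\in Z$. By Lemma 4.3, $R$ is surjective on these vectors at the given parameter. Hence it is surjective nearby. So there is a holomorphic vector field $v$ with
$$\dot\lambda=1,\qquad\dot a_j=0\ \ (j\in Z),\qquad R(v)=0 .$$
The function $\xi=-\dot\kappa/\kappa'$ is then holomorphic on $V$.

We lift $v$ to the coordinates $(\lambda,a)$ by setting $\dot c_i=\xi(c_i)$ for $i\in I$. To see that this is a lift, differentiate $\dot\kappa+\kappa'\xi=0$ with respect to $z$. This shows that $(\dot q+\xi q')/q$ is holomorphic on $V$. When the roots $c_i$ of $q$ are distinct, this says precisely that they move with velocities $\xi(c_i)$. So the lift projects to $v$ on a dense set, and hence everywhere.

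The lift is admissible. For each $j$, either $\dot a_j\equiv0$, or $a_j$ has no zeros near the given parameter. ∎

**Lemma 4.6.** *For each $\lambda_*\in\mathbb D$, there is a $\mathbb T$-equivariant homeomorphism $\Psi:\Sigma_0\to\Sigma_{\lambda_*}$ that preserves $I$ and the values $\kappa(c_i)$, $i\in I$. Each $\Psi_j/a_j$ extends to a continuous function without zeros.*

*Proof.* Multiply the fields of Lemma 4.5 by $\lambda_*$, and regard them as real vector fields. Patch them with a partition of unity, and average over the action of $\mathbb T$. We obtain a $\mathbb T$-invariant admissible field with $\dot\lambda=\lambda_*$, for which each $\dot a_j/a_j$ is smooth.

By Lemma 4.4, its trajectories preserve $r$, $I$ and the values $\kappa(c_i)$. The set $\{(s\lambda_*,a):0\le s\le1,\ r=1\}$ is compact. So the trajectories in it exist for all $s\in[0,1]$, in both directions. Let $\Psi$ be the time-one map. Then $\Psi_j/a_j=\exp\int_0^1(\dot a_j/a_j)\,ds$. ∎

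*Proof of Theorem 4.1.* Let $\Psi:\Sigma_0\to\Sigma_\lambda$ be given by Lemma 4.6. Put $H=h\circ\Psi^{-1}$ on $\Sigma_\lambda$, and extend it by $H(ta)=tH(a)$ for $t>0$. This is a $\mathbb C^*$-equivariant homeomorphism.

Each $H_j/a_j$ is continuous, $\mathbb T$-invariant and without zeros on $\Sigma_\lambda$. This sphere is simply connected, so we may take logarithms. This gives Item (1).

Item (2) follows from Lemmas 4.2 and 4.6. For its last sentence, recall that $\kappa$ is injective on $\overline U$, so that $\Psi$ preserves coincidences among the critical points on $\partial U$.

For $\lambda=0$, the map in Item (3) is a homeomorphism by Lemma 4.2 and Proposition 3.5. Lemma 4.6 transfers this to every $\lambda$.

It remains to show that the fibers are complex submanifolds. Fix $a\in S_I$. Let $M$ be the linear subspace of parameters on which the coincidences among the $c_i$, $i\in I$, persist. Near $a$, consider the holomorphic functions $\kappa(c)$ on $M$, one for each distinct critical point $c$ on $\partial U$. Their derivatives are $\dot\kappa(c)$, so by Lemma 4.3 they define a submersion. Their common level set $L$ through $a$ is thus a complex submanifold of dimension $|J|$.

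Near $a$, the fiber is contained in $L$, since $\kappa$ is injective on $\overline U$. Conversely, take a smooth path in $L$ near $a$. Near a point $c=c_i$ of multiplicity $m$, we have
$$\kappa(z)=\mathrm{const}+(z-c)^{m+1}u(z),\qquad u(c)\ne0,$$
where the constant does not vary along the path. Hence $\xi=-\dot\kappa/\kappa'$ is holomorphic near $c$, and $\xi(c)=\dot c$. So (4.1) holds at all times, and by Lemma 4.4 the path stays in the fiber. Therefore $L$ and the fiber agree near $a$. ∎

**Corollary 4.7.** *Theorem B holds.*

*Proof.* Let $\gamma=\frac1n\sum_j\gamma_j$. Since $\gamma$ is invariant under scaling, $e^{-\gamma}H$ is a homeomorphism of $\mathbb C^n\setminus\{0\}$. It preserves the product $a_1\cdots a_n$. So $\widetilde c_j=e^{\gamma}/H_j$ defines a homeomorphism of $\Lambda_\lambda$, and it has the required property by Theorem 4.1(2).

For the second assertion, take the quotient of Theorem 4.1(3) by $\mathbb T$. To do so, fix $i_0\in I$ and normalize $\kappa(c_{i_0})=1$. ∎

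**Remark 4.8.** Lemma 4.3 uses the fact that no orbit returns to a neighborhood of the critical points on $\partial U$. This fails for a Siegel disk. We have no control of the flow of Lemma 4.6 as $|\lambda|\to1$, and such control is what one would need to reach the Siegel case by this method.

## 5. Supports of the currents

Fix $0<|\lambda|<1$. Let $Z_k\subset\Lambda_\lambda$ be the closed set where $|I|\ge k$. Let $X\subset\Lambda_\lambda$ be the closed set where two of the critical points on $\partial U$ coincide.

**Lemma 5.1.** *Let $a\in\Lambda_\lambda\setminus X$ and $I=I(\lambda,a)$. For nearby parameters,*
$$r=\min_{i\in I}|\kappa(c_i)|,$$
*and the minimum is attained exactly for those $i$ with $c_i\in\partial U$. The ratios $\kappa(c_i)/\kappa(c_{i_0})$, $i\in I\setminus\{i_0\}$, define a submersion on $\Lambda_\lambda$ near $a$.*

*Proof.* At a nearby parameter, some $c_i$ with $i\in I$ lies on $\partial U$, and every such $c_i$ satisfies $|\kappa(c_i)|=r$.

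Conversely, let $i\in I$. Since $c_i$ is a simple critical point, there is a fixed small disk in which $c_i$ is the only solution of $\kappa(z)=\kappa(c_i)$, for all nearby parameters. Suppose that $|\kappa(c_i)|\le r$. By Lemma 2.1(3), the point $\psi(\kappa(c_i))$ lies in this disk, so it equals $c_i$. Thus $c_i\in\overline U$, and hence $c_i\in\partial U$.

By Lemma 4.3, the functions $\kappa(c_i)$, $i\in I$, define a submersion on $\mathbb C^n\setminus\{0\}$. Their ratios are invariant under scaling, and $\Lambda_\lambda$ is transverse to the scaling orbits. This gives the last assertion. ∎

**Theorem 5.2.** *The function $-\log r$ is continuous and plurisubharmonic on $\Lambda_\lambda$. For $1\le k\le n-1$,*
$$\operatorname{Supp}T^k=Z_{k+1}.$$
*The homeomorphism of Theorem B maps this set onto $\operatorname{Supp}\,(-dd^c\log\min_j|c_j|)^k$.*

*Proof.* By Lemma 5.1, $-\log r$ is plurisubharmonic off $X$. The set $X$ is contained in the analytic set $\bigcup_{i\neq j}\{c_i=c_j\}$. Since $-\log r$ is continuous, it is plurisubharmonic everywhere. By [BT], the powers $T^k$ are defined and put no mass on $X$.

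Consider the model function $u=\max(0,\log|w_1|,\dots,\log|w_m|)$ on $(\mathbb C^*)^m$. Suppose that exactly $l+1$ of its entries attain the maximum at some point. Near this point, after a monomial change of coordinates, $u$ is the sum of a pluriharmonic function and $\max(0,\log|w_1|,\dots,\log|w_l|)$. Hence $(dd^cu)^k$ vanishes there for $k>l$. For $k=l$, it is the pull-back of a positive multiple of Haar measure on $\mathbb T^l$. Points where more than $k+1$ entries attain the maximum are limits of points where exactly $k+1$ do. So the support of $(dd^cu)^k$ is the set where at least $k+1$ entries attain the maximum.

Off $X$, Lemma 5.1 expresses $T$ locally as the pull-back of such a current $dd^cu$ under a submersion. Therefore $\operatorname{Supp}T^k$ and $Z_{k+1}$ agree off $X$.

By Theorem 4.1(2), the homeomorphism of Theorem B carries $Z_{k+1}$ to the set where at least $k+1$ of the $|c_j|$ are minimal. It carries $X$ to the set where two of the minimal $c_j$ coincide. In this model it is clear that $Z_{k+1}\setminus X$ is dense in $Z_{k+1}$. Since $T^k$ puts no mass on $X$, we conclude that $\operatorname{Supp}T^k=Z_{k+1}$.

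The same computation, applied to $-\log\min_j|c_j|$, gives the last assertion. ∎

In particular, $\operatorname{Supp}T\setminus\operatorname{Supp}T^2=Z_2\setminus Z_3$. By Theorem B, this set is a disjoint union, over the pairs $i<j$, of topological real hypersurfaces of $\Lambda_\lambda$. Each is foliated by the complex submanifolds of dimension $d-3$ on which the critical angle between $c_i$ and $c_j$ is constant.
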